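\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathsf K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\vep}{\varepsilon}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
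\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks

\begin{document}

\title[Asymptotic expansions for the largest eigenvalue]{Asymptotic expansions for the largest eigenvalue of kernel matrices and graphon-based random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee and Huang showed that the largest eigenvalue of a random kernel matrix, or of a graphon-based random graph, has either a Gaussian limit or a generalized chi-squared limit. We strengthen both limit theorems to asymptotic expansions of the distribution function, which give optimal rates of convergence. For Lipschitz kernels the expansion has all orders in the Gaussian case. In the chi-squared case its precision is $n^{-d/4+o(1)}$, where $d\le\infty$ is the number of chi-squared terms, and this exponent is sharp. For random graphs we need neither smoothness nor a spectral gap. If the graphon is not both connected and regular, the rate is $n^{-1/2}$. If it is, there is an expansion to all orders in $1/n$ if and only if the graphon is not a $\{0,1\}$-valued step function. No Cram\'er condition is needed for this, although the eigenvalue is discrete and its leading term may be lattice valued.
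\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The largest eigenvalue of the adjacency matrix is a basic summary of a large network, and inference based on it requires an accurate approximation of its law. A standard model for such networks is the $W$-random graph \cite{LS}. Its vertices carry independent uniform labels $U_1,\dots,U_n$, and $i$ is joined to $j$ with probability $W(U_i,U_j)$. For constant $W$, asymptotic normality of the largest eigenvalue is due to F\"uredi and Koml\'os \cite{FK}. Koltchinskii and Gin\'e \cite{KG} proved a central limit theorem for the eigenvalues of the kernel matrix $[\K(U_i,U_j)]_{i\ne j}$, under conditions on the eigenvalues and eigenfunctions of $\K$.

Chatterjee and Huang \cite{CH} found a dichotomy for Lipschitz kernels and graphons with a spectral gap. If the leading eigenfunction is not constant, the largest eigenvalue has Gaussian fluctuations of size $\sqrt n$. Otherwise its fluctuations have size one, and the limit is a weighted sum of chi-squared variables, plus an independent Gaussian in the case of graphs. Aalipur \cite{Aal} extended this to bounded measurable kernels and all simple nonzero eigenvalues. These results give weak convergence, and we know of no earlier rate of convergence for this dichotomy.

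In the second regime the leading term is a degenerate $U$-statistic. For such statistics and for quadratic forms of large enough rank, Bentkus and G\"otze \cite{BG} and G\"otze and Zaitsev \cite{GZ} obtained the rate $1/n$. In general one cannot go further, because the distribution function may have jumps of that size. The eigenvalue appears to face the same obstruction: in the Erd\H os--R\'enyi graph its leading term is $2/n$ times the number of edges. We show that the higher order terms of the eigenvalue remove the obstruction.

Our first main result, Theorem \ref{t:1}, concerns kernel matrices. Under the assumptions of \cite{CH}, it gives an Edgeworth expansion of all orders in the Gaussian regime. In the other regime it gives an expansion of sharp order $d/4$, where $d$ is the number of chi-squared terms. In particular the rate is $1/n$ for $5\le d\le\infty$. For kernels that are only bounded and measurable, we obtain the rate $n^{-1/2}$ in the first regime, and the rate $1/n$ in the second when $d$ is large or infinite.

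Our second main result, Theorem \ref{t:2}, concerns random graphs and applies to every nonzero graphon. For connected regular graphons it determines exactly when an expansion of all orders exists. It does so unless the graphon is a $\{0,1\}$-valued step function, in which case the graph is determined by finitely many counts.

To prove these results we write the eigenvalue as a smooth function of vertex weights and decompose it as in the theory of generalized $U$-statistics \cite{JN}. A scheme of G\"otze \cite{G85,GNU} then expands the characteristic function at low frequencies. For kernels of finite rank we use the classical method for smooth functions of sample means \cite{BhG}. At high frequencies we use symmetrization in the manner of Weyl and G\"otze \cite{G79}, together with the conditioning technique of Callaert, Janssen and Veraverbeke \cite{CJV}. The main point is that the $k$-th order term of the eigenvalue is essentially a sum over paths on $k$ vertices. When this multilinear form is sufficiently non-degenerate, it makes the characteristic function negligible at frequencies between $n^{k/2-1}$ and $n^{k-1}$, and these ranges overlap. Non-degeneracy comes from the randomness of the edges if there is any, and from Ramsey's theorem otherwise.

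The results are stated in Section \ref{s:main}, and their sharpness is discussed in Section \ref{s:sharp}. Section \ref{s:outline} deduces them from several propositions, which are proved in Sections \ref{s:prelim}--\ref{s:graph}. Appendix \ref{a:weights} proves the version of G\"otze's scheme that we use, and Appendix \ref{a:sharp} contains the lower bounds.

\subsection{Notations}
\begin{itemize}
\item For a bounded symmetric kernel $\K$, $T_\K$ is its integral operator on $L^2[0,1]$, and $\K_x=\K(x,\cdot)$. The positive eigenvalues of $T_\K$, padded with zeros, are $\lambda_1(\K)\ge\lambda_2(\K)\ge\dots\ge0$.
\item $\dK(X,Y)=\sup_x|\P(X\le x)-\P(Y\le x)|$. The variable $U$ is uniform on $[0,1]$, and $[n]=\{1,\dots,n\}$.
\item $\vep>0$ is arbitrarily small and $A$ is arbitrarily large. Constants $c,C>0$, and those implicit in $O(\cdot)$, $\lesssim$ and $\asymp$, may depend on the kernel and on fixed parameters, but not on $n$, $x$ or $t$. In an exponent $C\vep$, the constant does not depend on $\vep$.
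\item A sequence of functions $F_n(t)$ is \emph{negligible on $(a,b)$} if $\sup\{|F_n(t)|:n^{a'}\le|t|\le n^{b'}\}=O(n^{-A})$ for all $a<a'<b'<b$ and all $A$.
\end{itemize}

\section{Main Results}\label{s:main}

\begin{assumption}\label{ass}
The kernel $\K:[0,1]^2\to[-1,1]$ is symmetric and measurable, and $\lambda:=\lambda_1(\K)>\lambda_2(\K)$.
\end{assumption}

Let $\phi$ be a unit eigenfunction for $\lambda$. We call $\K$ \emph{degenerate} if $\phi^2=1$ almost everywhere. For Lipschitz kernels and for graphons this means that $\phi$ is constant, as in \cite{CH}. Let $(\mu_l)_{l\le d}$, where $0\le d\le\infty$, be the other nonzero eigenvalues of $T_\K$, with orthonormal eigenfunctions $f_l$. For independent standard normal variables $Z_l$, put
\[
\nu_l=\frac{\lambda\mu_l}{\lambda-\mu_l},\qquad
\zeta=\sum_l\nu_l(Z_l^2-1)+\sum_l\frac{\mu_l^2}{\lambda-\mu_l}.
\]

\begin{definition}
Let $h\in\{\frac12,1\}$ and $0<a\le\infty$. A sequence $X_n$ has an \emph{expansion of order $a$ in powers of $n^{-h}$ around $X$} if there are bounded continuous functions $G_j$, with $G_0(x)=\P(X\le x)$, such that for every $0<b<a$,
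\[
\sup_x\Big|\P(X_n\le x)-\sum_{0\le j\le b/h}n^{-jh}G_j(x)\Big|=O(n^{-b}).
\]
The expansion is \emph{complete} if $a=\infty$.
\end{definition}

Let $\bm K_n$ be the $n\times n$ matrix with zero diagonal and off-diagonal entries $\K(U_i,U_j)$.

\begin{theorem}\label{t:1}
Let $\K$ satisfy Assumption \ref{ass}.
\begin{enumerate}
\item Suppose that $\K$ is not degenerate, and let $X_n=\sqrt n\,(\lambda_1(\bm K_n)/n-\lambda)$. Then
\[
\dK\big(X_n,\ \cN(0,\lambda^2\Var\phi^2(U))\big)=O(n^{-1/2}).
\]
If $\K$ is Lipschitz, $X_n$ has a complete expansion in powers of $n^{-1/2}$.
\item Suppose that $\K$ is degenerate and $d\ge1$, and let $X_n=\lambda_1(\bm K_n)-(n-1)\lambda$. Then $X_n$ has an expansion in powers of $1/n$ around $\zeta$.
\begin{enumerate}
\item If $\K$ is Lipschitz, the expansion has order $d/4$. In particular it is complete if $d=\infty$.
\item For general $\K$, it has order $2$ if $d=\infty$, order $21/20$ if $155\le d<\infty$, and order $\min\{\frac d4,\frac d{d+2}\}$ if $d<155$.
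\end{enumerate}
\end{enumerate}
\end{theorem}

If $\K$ is degenerate and $d=0$, then $X_n=0$. An expansion of order greater than one in powers of $1/n$ gives $n\,\dK(X_n,X)\to\sup_x|G_1(x)|$. Hence we have the following rates.

\begin{corollary}
In Theorem \ref{t:1}(2), $\dK(X_n,\zeta)=O(1/n)$ if $\K$ is Lipschitz and $d\ge5$, or if $d\ge155$. If $\K$ is Lipschitz and $d\le4$, then $\dK(X_n,\zeta)=O(n^{-d/4+\vep})$.
\end{corollary}

We turn to graphs. A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$. It is \emph{regular} if $\int W(x,y)\rd y$ is a.e.\ constant. It is a \emph{step function} if $x\mapsto W_x\in L^2$ takes finitely many values outside a null set. Let $\bm A_n$ be the adjacency matrix of the $W$-random graph.

Suppose that $W$ is not a.e.\ zero, and let $p$ be the multiplicity of $\lambda=\lambda_1(W)$. The eigenspace has an orthonormal basis of nonnegative functions $\phi_1,\dots,\phi_p$ (see Section \ref{s:pf2}). For regular $W$, the condition $p=1$ says that $W$ is connected.

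\begin{theorem}\label{t:2}
Let $W$ be any graphon that is not a.e.\ zero.
\begin{enumerate}
\item Suppose that $p\ge2$ or that $W$ is not regular, and let $X_n=\sqrt n\,(\lambda_1(\bm A_n)/n-\lambda)$. Let $(N_j)_{j\le p}$ be centered Gaussian with the covariance of $(\phi_j^2(U))_{j\le p}$. Then
\[
\dK\big(X_n,\ \lambda\max_jN_j\big)=O(n^{-1/2}).
\]
If $p=1$ and $W$ is Lipschitz, $X_n$ has a complete expansion in powers of $n^{-1/2}$. More generally, this holds if $p=1$ and
\begin{equation}\label{e:cramer}
\iint\phi^2(x)\phi^2(y)W(1-W)\rd x\rd y>0,\qquad
\limsup_{|t|\to\infty}|\E e^{it\phi^2(U)}|<1.
\end{equation}
\item Suppose that $p=1$ and $W$ is regular. Let $X_n=\lambda_1(\bm A_n)-(n-1)\lambda$ and $\bar s=\iint W(1-W)$. Then $X_n$ has a complete expansion in powers of $1/n$ around the independent sum $\zeta+\cN(\bar s/\lambda,2\bar s)$ if and only if $W$ is not a $\{0,1\}$-valued step function. In that case the rate of convergence in $\dK$ is $O(1/n)$.
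\end{enumerate}
\end{theorem}

\begin{remark}
Every graphon covered by \cite[Theorem 2.2]{CH}, except $W\equiv1$, therefore has a complete expansion. Part (2) also covers discontinuous models, such as dense geometric graphs on spheres and tori. For a $\{0,1\}$-valued step function we have $\bm A_n=\bm K_n$, so Theorem \ref{t:1} applies.
\end{remark}

\begin{remark}
The orders in Theorem \ref{t:1}(2b) are not claimed to be optimal. We do not know whether the expansion is complete for every measurable degenerate kernel of infinite rank. We prove this for Lipschitz kernels and for $\{0,1\}$-valued ones.
\end{remark}

\section{Sharpness}\label{s:sharp}

The following examples show that the rates $n^{-1/2}$ and $1/n$ and the order $d/4$ cannot be improved. Below, $X$ is the limit in law of $X_n$. The proof is in Appendix \ref{a:sharp}.

\begin{prop}\label{p:sharp}
\begin{enumerate}
\item For $W=\one_{[0,1/2]^2}$, and for the balanced complete bipartite graphon, $\dK(X_n,X)\gtrsim n^{-1/2}$.
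\item Let $\K$ satisfy Assumption \ref{ass} with $\phi\equiv1$ and $1\le d<\infty$. Suppose that $\sum_l\mu_lf_l^2\notin\mathrm{span}\{1,f_1,\dots,f_d\}$. Then for the kernel matrix $\dK(X_n,X)\gtrsim1/n$, and there is no expansion in powers of $1/n$ of order greater than $d/4$.
\item For the random graph with $W\equiv\frac12$, $n\,\dK(X_n,X)$ has a positive limit.
\end{enumerate}
\end{prop}

Part (2) applies to the smooth kernel $\frac12+\frac1{2d}\sum_{l\le d}\cos(2\pi lx)\cos(2\pi ly)$. The bipartite example shows that even the rate $1/n$ can fail for the graphons excluded in Theorem \ref{t:2}(2).

\section{Proof Outlines}\label{s:outline}

\subsection{A common model}\label{s:model}
Let $U_i$ and $V_{ij}=V_{ji}$ $(i<j)$ be independent and uniform on $[0,1]$. Let $\mathsf m:[0,1]^3\to[-1,1]$ be measurable and symmetric in its first two arguments. Let $\bm M_n$ have zero diagonal and entries $M_{ij}=\mathsf m(U_i,U_j,V_{ij})$, and put
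\[
\K(x,y)=\E\,\mathsf m(x,y,U),\qquad s(x,y)=\Var\mathsf m(x,y,U),\qquad
\Xi_{ij}=M_{ij}-\K(U_i,U_j),\qquad \bar s=\iint s .
\]
Kernel matrices correspond to $\mathsf m=\K$, and graphs to $\mathsf m=\one\{v\le W(x,y)\}$. We suppose that $\K$ satisfies Assumption \ref{ass}. In the degenerate case we may and do assume $\phi\equiv1$, by conjugating $\bm M_n$ with $\diag(\phi(U_i))$.

Let $\gamma=\lambda-\lambda_2(\K)$. Fix a smooth function $\chi$ with $\chi(x)=x$ for $|x-\lambda|\le\gamma/4$ and $\chi(x)=0$ for $|x-\lambda|\ge\gamma/2$. Define
\[
\Psi_n=\tr\chi(\bm M_n/n),\qquad \Phi_n(t)=\E e^{itn\Psi_n}.
\]
For $k\ge3$ we have $\E\tr(\bm M_n/n)^k\to\tr T_\K^k$. Changing the variables at one vertex changes $\tr(\bm M_n/n)^k$ by at most $2k/n$, so Azuma's inequality applies. Now let $f$ be continuous and vanish near zero. Approximating $f(x)/x^4$ by polynomials on $[-1,1]$, we get for each $\delta>0$
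\begin{equation}\label{e:conc}
\P\big(|\tr f(\bm M_n/n)-\tr f(T_\K)|>\delta\big)\lesssim e^{-cn}.
\end{equation}
Thus, outside an event of exponentially small probability, $\bm M_n/n$ has exactly one eigenvalue above $\lambda-3\gamma/4$, and it lies within $\gamma/8$ of $\lambda$. Then $\lambda_1(\bm M_n)=n\Psi_n$. We may therefore redefine
\[
X_n=\sqrt n(\Psi_n-\lambda),\ h=\tfrac12\quad\text{(non-degenerate)},\qquad
X_n=n\Psi_n-(n-1)\lambda,\ h=1\quad\text{(degenerate)}.
\]
The next two propositions are proved in Section \ref{s:prelim}.

\begin{prop}\label{p:BE}
In the non-degenerate case, let $L_n=\lambda n^{-1/2}\sum_i(\phi^2(U_i)-1)$. Then
\[
\sup_x\P\big(\{X_n\le x\}\triangle\{L_n\le x\}\big)=O(n^{-1/2}).
\]
\end{prop}

\begin{prop}\label{p:low}
Let $\psi_0$ be the characteristic function of $\cN(0,\lambda^2\Var\phi^2(U))$ in the non-degenerate case, and of $\zeta+\cN(\bar s/\lambda,2\bar s)$ in the degenerate case. There are continuous functions $\psi_1,\psi_2,\dots$ such that, for every $J\ge1$ and some $B=B(J)$,
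\[
|\psi_J(t)|+n^{Jh}\Big|\E e^{itX_n}-\sum_{j<J}n^{-jh}\psi_j(t)\Big|\lesssim|t|(1+|t|)^B\qquad(t\in\R).
\]
\end{prop}

For $j\ge1$ set $G_j(x)=\frac1{2\pi}\int e^{-itx}\psi_j(t)\frac{\rd t}{-it}$, whenever the integral converges absolutely. Esseen's smoothing inequality \cite[Chapter V]{Pet} gives, for $T\ge1$,
\begin{equation}\label{e:smooth}
\begin{split}
\sup_x\Big|\P(X_n\le x)-\sum_{j<J}n^{-jh}G_j(x)\Big|
\lesssim{}&\int_{-T}^T\Big|\E e^{itX_n}-\sum_{j<J}n^{-jh}\psi_j(t)\Big|\frac{\rd t}{|t|}\\
&+\sum_{j<J}n^{-jh}\int\frac{|\psi_j(t)|}{T+|t|}\rd t .
\end{split}
\end{equation}
Indeed, the first term bounds the difference after convolution with the Fej\'er kernel. The second bounds the oscillation of $\sum_jn^{-jh}G_j$ on intervals of length $1/T$.

\begin{lemma}\label{l:assemble}
If $\E e^{itX_n}$ is negligible on $(0,a)$, then $X_n$ has an expansion of order $a$ in powers of $n^{-h}$.
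\end{lemma}

\begin{proof}
For $|t|\ge1$, Proposition \ref{p:low} gives
\[
|\psi_j(t)|\lesssim n^{jh}\Big(|\E e^{itX_n}|+\sum_{l<j}|\psi_l(t)|\Big)+n^{-h}|t|^{B+1}.
\]
Take $n=\lceil|t|^C\rceil$ with $C$ large. By induction on $j$, each $\psi_j$ decays faster than any power. Given $b<a$, apply \eqref{e:smooth} with $T=n^b$ and $J=\lfloor b/h\rfloor+1$. The range $|t|\le n^\vep$ contributes $O(n^{-Jh+\vep(B+1)})=O(n^{-b})$, and the range $n^\vep\le|t|\le T$ contributes $O(n^{-A})$. The last term is $O(1/T)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:1}}\label{s:pf1}
Here $\mathsf m=\K$. We need two more propositions, which are proved in Section \ref{s:kernel}.

\begin{prop}\label{p:finite}
Let $\K$ be degenerate with $1\le d<\infty$. Then $|\psi_j(t)|\lesssim|t|^{2j-d/2}$ for $|t|\ge1$, and
\[
\Big|\E e^{itX_n}-\sum_{j<J}n^{-j}\psi_j(t)\Big|\lesssim n^{-J}|t|^{2J-d/2}\qquad(1\le|t|\le n^{1/2-\vep}).
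\]
\end{prop}

\begin{prop}\label{p:high}
Let $r\ge1$ be an integer.
\begin{enumerate}
\item Let $\K$ be degenerate. If $k=2$ and $d\ge r$, or if $k=3$ and $d\ge14r+29$, then
\begin{equation}\label{e:weyl}
|\Phi_n(t)|^{2^{k-1}}\lesssim n^\vep\Big(\frac{n^{k/2-1}}{|t|}+\frac{|t|^{1/(k-1)}}n\Big)^r .
\end{equation}
\item If $\K$ is Lipschitz and degenerate and $d\ge r$, then $|\Phi_n(t)|\lesssim n^{-r/4+\vep}$ for $\sqrt n\le|t|\le n^A$.
\item If $\K$ is Lipschitz and not degenerate, then $\Phi_n$ is negligible on $(-\frac12,\infty)$.
\end{enumerate}
\end{prop}

The rate in part (1) of the theorem follows from Proposition \ref{p:BE} and the Berry--Esseen theorem for $L_n$. The expansion follows from Proposition \ref{p:high}(3) and Lemma \ref{l:assemble}, since $|\E e^{itX_n}|=|\Phi_n(t/\sqrt n)|$.

In part (2), $|\E e^{itX_n}|=|\Phi_n(t)|$. Suppose first that $d=\infty$. By \eqref{e:weyl}, $\Phi_n$ is negligible on $(0,1)$ and on $(\frac12,2)$, hence on $(0,2)$. If $\K$ is Lipschitz, it is negligible on $(0,\infty)$ by Proposition \ref{p:high}(2). Lemma \ref{l:assemble} gives the claims.

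Now let $d<\infty$. Let $a\le d/4$ be the asserted order, let $b<a$, and put $J=\lfloor b\rfloor+1$. For $j<J$ we have $2j<d/2$, so $G_j$ is well defined. We apply \eqref{e:smooth} with $T\ge\sqrt n$. By Propositions \ref{p:low} and \ref{p:finite}, the range $|t|\le n^{1/2-\vep}$ contributes $O((n^{-J}+n^{-d/4})\log n)$. Outside this range the terms $n^{-j}\psi_j$ contribute $O(n^{-d/4+C\vep})$. So does $\Phi_n$ on $n^{1/2-\vep}\le|t|\le\sqrt n$, by \eqref{e:weyl} with $k=2$ and $r=d$. It remains to bound $\Phi_n$ on $\sqrt n\le|t|\le T$, and to bound the last term of \eqref{e:smooth}.
\begin{itemize}
\item If $\K$ is Lipschitz, take $T=n^d$. Then $|\Phi_n|\lesssim n^{-d/4+\vep}$, and the last term is $O(T^{-1/2})$.
\item If $d\ge155$, take $T=n^{21/20}$. Use \eqref{e:weyl} with $(k,r)=(2,d)$ up to $n^{0.97}$, and with $(k,r)=(3,9)$ beyond. This gives $|\Phi_n|\lesssim n^{\vep-0.47\cdot9/4}\le1/T$. The last term is $O(1/T)$.
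\item Otherwise take $T=n^{\max\{1/2,\,d/(d+2)\}}$. Then $|\Phi_n|\lesssim n^\vep(T/n)^{d/2}=n^{\vep-a}$, and the last term is $O(T^{-\min\{1,d/2\}}\log T)=O(n^{-a}\log n)$.
\end{itemize}
In each case the total is $O(n^{-b})$. \qed

\subsection{Proof of Theorem \ref{t:2}}\label{s:pf2}
The following propositions are proved in Section \ref{s:graph}.

\begin{prop}\label{p:noise}
If $\iint\phi^2(x)\phi^2(y)s(x,y)>0$, then $\Phi_n$ is negligible on $(0,\infty)$. If the second condition in \eqref{e:cramer} holds, then $\Phi_n$ is negligible on $(-\frac12,\frac18)$.
\end{prop}

\begin{prop}\label{p:01}
Let $\mathsf m=\K=W$ be a $\{0,1\}$-valued regular graphon with $p=1$ that is not a step function. Then \eqref{e:weyl} holds for all $k\ge2$ and $r\ge1$.
\end{prop}

We begin with part (2), where $\phi\equiv1$ and $s=W(1-W)$. If $\bar s>0$, then $\Phi_n$ is negligible on $(0,\infty)$ by Proposition \ref{p:noise}. If $\bar s=0$ and $W$ is not a step function, Proposition \ref{p:01} shows that $\Phi_n$ is negligible on $(\frac k2-1,k-1)$ for every $k\ge2$, and these intervals cover $(0,\infty)$. In both cases Lemma \ref{l:assemble} applies.

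Conversely, let $W$ be a $\{0,1\}$-valued step function with $q$ steps. Then $\lambda_1(\bm A_n)$ is a function of the numbers of labels in the steps. It has an atom of mass at least $(n+1)^{-q}$, which rules out a complete expansion with continuous $G_j$.

For part (1), note that if $f$ maximizes the Rayleigh quotient of $T_W$, so does $|f|$. The top eigenspace is thus a finite-dimensional vector lattice. It therefore has an orthonormal basis of nonnegative functions $\phi_j$ with disjoint supports $S_j$. The equation $T_W\phi_j=\lambda\phi_j$ forces $W=0$ a.e.\ on $S_j\times S_j^c$. So $\bm A_n$ is block diagonal, with one block for each $S_j$ and one for the remainder.

The remainder has top eigenvalue less than $\lambda$. By \eqref{e:conc}, which needs no spectral gap, its block can be ignored. Each graphon $W\one_{S_j\times S_j}$ satisfies Assumption \ref{ass} and is not degenerate. Applying Proposition \ref{p:BE} to each of them gives, uniformly in $x$,
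\[
\P(X_n\le x)=\P\Big(\max_j\frac\lambda{\sqrt n}\sum_i(\phi_j^2(U_i)-1)\le x\Big)+O(n^{-1/2}).
\]
For sums of bounded i.i.d.\ vectors, the error of the normal approximation is $O(n^{-1/2})$ uniformly over convex sets \cite{BR}. This gives the rate.

Under \eqref{e:cramer}, the complete expansion follows from Proposition \ref{p:noise} and Lemma \ref{l:assemble}. It remains to check \eqref{e:cramer} when $W$ is Lipschitz, not regular, and $p=1$. Then $\phi^2$ is Lipschitz and nonconstant. So the law of $\phi^2(U)$ has an absolutely continuous component, which gives the second condition.

Suppose that the first condition fails. Then $W$ is $\{0,1\}$-valued on $S\times S$, where $S=\{\phi>0\}$, and $W$ vanishes on $S\times S^c$. For $x\in S$ the function $W_x$ is continuous, nonzero and $\{0,1\}$-valued, so it equals $1$. Hence $S=[0,1]$ and $W\equiv1$, a contradiction. \qed

\section{Preliminary Results}\label{s:prelim}

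\subsection{Symmetric functions of weights}
Call a family $H=(H_N(\eta;y))_{N\ge0}$ of smooth functions on $\R\times\R^N$ \emph{admissible} if the following hold.
\begin{itemize}
\item $H_N$ is symmetric in $y$, and $H_{N+1}(\eta;y,0)=H_N(\eta;y)$.
\item $\partial_{y_i}H_N=0$ wherever $y_i=0$.
\item For every $b$, the supremum $\|H\|_b$ of all partial derivatives of order at most $b$, over all $N$, $|\eta|\le1$ and $|y|\le1$, is finite.
\end{itemize}
Here $|y|$ is the Euclidean norm. Put $D_kH(y)=\partial_w^kH(y,w)|_{w=0}$. The next lemma is a version of a theorem of G\"otze \cite{G85,GNU}, and is proved in Appendix \ref{a:weights}.

\begin{lemma}\label{l:weights}
For admissible $H$ there are numbers $c_j$, linear in $H$, such that for every $J$, some $b=b(J)$, and both choices of $x=\pm n^{-1/2}$,
\[
|c_J|+|x|^{-J}\Big|H_n(x;x,\dots,x)-\sum_{j<J}c_jx^j\Big|\le C_J\|H\|_b .
\]
If $H$ does not depend on $\eta$ and is even in each $y_i$, then $c_2=\frac1{24}\lim_N(D_4-3D_2^2)H(N^{-1/2}\one_N)$.
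\end{lemma}

\subsection{The Hoeffding decomposition}
For $I\subset[n]$ let $\omega_I=(U_i,V_{ij}:i,j\in I)$. Let $\E_i$ integrate out $U_i$ and all $V_{ij}$. These operators are commuting orthogonal projections. A function $\xi_I$ of $\omega_I$ is \emph{canonical} if $\E_i\xi_I=0$ for all $i\in I$. For canonical $\xi_I$ and $q\ge2$,
\begin{equation}\label{e:mom}
\Big\|\sum_{|I|=k}\xi_I\Big\|_q^2\le C_{k,q}\sum_{|I|=k}\|\xi_I\|_q^2 .
\end{equation}
To see this, group the terms by the largest element of $I$. The groups are martingale differences, so the Burkholder and Minkowski inequalities apply. Then repeat within each group with the second largest element, and so on. The same proof works when each label comes with an independent copy.

We have $\Psi_n=\sum_I\Psi_I$, where $\Psi_I=\prod_{i\in I}(1-\E_i)\prod_{j\notin I}\E_j\,\Psi_n$ is canonical.

\begin{lemma}\label{l:hoeff}
Write $\Psi_I=n^{-k}g_{k,n}(\omega_I)$ for $|I|=k$. There are bounded canonical functions $g_k=g_k^{(0)},g_k^{(1)},\dots$ such that, for every $J$,
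\[
g_{k,n}=\sum_{j<J}n^{-j}g_k^{(j)}+O(n^{-J})
\]
in the supremum norm. If $\mathsf m=\K$ is Lipschitz, this also holds in the Lipschitz norm. Moreover $\|\sum_{|I|>L}\Psi_I\|_2\lesssim n^{-(L+1)/2}$.
\end{lemma}

\begin{proof}
On symmetric matrices of Frobenius norm at most one, $\bm B\mapsto\tr\chi(\bm B)$ and all its derivatives are bounded in the Frobenius norm, uniformly in the dimension. For the function and its gradient $\chi'(\bm B)$, this holds because $\chi$ vanishes near zero. For higher derivatives, write $\chi'$ as a Fourier integral. By Duhamel's formula, the $k$-th derivative of $e^{iu\bm B}$ has norm at most $|u|^k$.

It follows that $\Psi(y)=\tr\chi((y_iy_jM_{ij})_{i,j})$ has bounded Fr\'echet derivatives of all orders on $|y|\le1$. It is even in each $y_i$, and $\Psi_n=\Psi(n^{-1/2}\one)$. Let $\mathsf Z_i$ be the operation of setting $y_i=0$. Then $(1-\E_i)\mathsf Z_i\Psi=0$, so
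\begin{equation}\label{e:Z}
\prod_{i\in I}(1-\E_i)\Psi_n=\prod_{i\in I}(1-\E_i)\prod_{i\in I}(1-\mathsf Z_i)\Psi\Big|_{y=n^{-1/2}\one}=O(n^{-|I|}),
\end{equation}
where the bound uses evenness. Summing the squares over $|I|=L+1$ and using orthogonality gives the last assertion.

Fix $\omega_{[k]}$, and apply Lemma \ref{l:weights}, with $n-k$ in place of $n$, to
\[
H(\eta;y)=\E\big[\Psi\big((1+k\eta^2)^{-1/2}(\eta\one_k,y)\big)\,\big|\,\omega_{[k]}\big].
\]
This expands $\E[\Psi_n\mid\omega_{[k]}]$ in even powers of $(n-k)^{-1/2}$, hence in powers of $1/n$, uniformly in $\omega_{[k]}$. The same follows for $\Psi_{[k]}$. By \eqref{e:Z}, its expansion starts at $n^{-k}$.

In the Lipschitz case, moving one $U_i$ by $\delta$ changes $\Psi$ and each of its derivatives by $O(\delta)$. We apply Lemma \ref{l:weights} to the difference.
\end{proof}

To identify the $g_k$, put $s(x)=\int s(x,y)\rd y$ and
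\[
\Gamma_{ij}(z)=\frac1z\Big(M_{ij}+\big\langle\K_{U_i},(z-T_\K)^{-1}\K_{U_j}\big\rangle+\one\{i=j\}\frac{s(U_i)}z\Big).
\]

\begin{lemma}\label{l:cycle}
We have $g_0=\lambda$ and $g_0^{(1)}=\frac12\E\Res_{z=\lambda}(\Gamma_{11}^2-\Gamma_{12}^2)$. For $k\ge1$, almost surely,
\[
g_k=\prod_{i\le k}(1-\E_i)\ \Res_{z=\lambda}\ \sum_\sigma\prod_{i\le k}\Gamma_{i\sigma(i)}(z),
\]
where $\sigma$ runs over the cyclic permutations of $[k]$.
\end{lemma}

\begin{proof}
The value of $g_0$ follows from \eqref{e:conc}. Keep $y_l=n^{-1/2}$ for $l>k$, and put $w_i=y_i^2$ for $i\le k$. Let $\bm M'=(M_{ll'}/n)_{l,l'>k}$ and $m_i=(M_{il})_{l>k}$. Define
\[
\Gamma^{(n)}_{ij}(z)=z^{-1}\big(M_{ij}+n^{-1}m_i^\top(z-\bm M')^{-1}m_j\big).
\]
By \eqref{e:conc}, with probability tending to one, $\bm M'$ has one eigenvalue within $\gamma/8$ of $\lambda$ and no other above $\lambda-3\gamma/4$. By the Schur complement formula, switching on the weights $w$ multiplies the characteristic polynomial by $\det(I-\diag(w)\Gamma^{(n)})$. The argument principle and an integration by parts give, for small $w$,
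\[
\Psi(y)-\Psi|_{w=0}=\sum_{l\ge1}\frac1{2\pi il}\oint_{|z-\lambda|=\gamma/4}\tr\big(\diag(w)\Gamma^{(n)}(z)\big)^l\rd z .
\]
The Taylor coefficients of $\Psi$ are bounded. The coefficient of $w_1\cdots w_k$ equals $n^k\prod_{i\le k}(1-\mathsf Z_i)\Psi+O(1/n)$, evaluated at $y=n^{-1/2}\one$. In view of \eqref{e:Z} and the formula for $c_2$ in Lemma \ref{l:weights}, it suffices to show that $\Gamma^{(n)}(z)\to\Gamma(z)$ in probability for each $z$ on the contour.

The function $u_j=(z-T_\K)^{-1}\K_{U_j}$ is bounded. Let $a_j=(u_j(U_l)+\Xi_{lj}/z)_{l>k}$. The $l$-th entry of $(z-\bm M')a_j-m_j$ is
\[
T_\K u_j(U_l)-\frac1n\sum_{l'>k}M_{ll'}a_j(l').
\]
Given $U_j$ and $U_l$, the summands with $l'\ne l$ are bounded and i.i.d.\ with mean $T_\K u_j(U_l)$. So this entry has mean square $O(1/n)$. Hence $n^{-1}m_i^\top(z-\bm M')^{-1}m_j=n^{-1}m_i^\top a_j+o_P(1)$, and the law of large numbers gives the required limit.
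\end{proof}

Near $\lambda$, the function $\Gamma_{ij}$ is the sum of $\lambda\phi(U_i)\phi(U_j)/(z-\lambda)$ and an analytic function. Therefore $g_1=\lambda(\phi^2-1)$. When $\phi\equiv1$, put $\mathsf H=\K-\lambda$ and define the bounded kernel
\begin{equation}\label{e:R}
R(x,y)=\mathsf H(x,y)+\langle\mathsf H_x,(\lambda-T_{\mathsf H})^{-1}\mathsf H_y\rangle=\sum_l\nu_lf_l(x)f_l(y).
\end{equation}
At $z=\lambda$, the analytic part of $\Gamma_{12}$ equals $(R(U_1,U_2)+\Xi_{12})/\lambda$. That of $\Gamma_{11}$ has mean $-1+\lambda^{-1}\sum_l\mu_l^2/(\lambda-\mu_l)+\bar s/\lambda^2$. So in the degenerate case
\begin{equation}\label{e:g2}
g_1=0,\qquad g_2=2\big(R(U_1,U_2)+\Xi_{12}\big),\qquad
g_0^{(1)}=-\lambda+\sum_l\frac{\mu_l^2}{\lambda-\mu_l}+\frac{\bar s}\lambda .
\end{equation}

\subsection{Proof of Proposition \ref{p:BE}}
Let $\Delta=X_n-L_n$. Lemma \ref{l:hoeff} and orthogonality give $\|\Delta\|_2\lesssim n^{-1/2}$ and $\|\Delta-\E_i\Delta\|_2\lesssim n^{-1}$.

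We use \cite[Theorem 2.1]{CS}. Let $\xi_i$ be centered functions of independent variables $Y_i$, with $\sum_i\E\xi_i^2=1$ and $L=\sum_i\xi_i$. Let $\Delta'$ be a function of all the $Y_i$, and suppose that $Y_i$ is independent of $(\Delta'_i,L-\xi_i)$. Then
\[
\dK(L+\Delta',L)\le2\sum_i\E|\xi_i|^3+\E|L\Delta'|+\sum_i\E|\xi_i(\Delta'-\Delta_i')| .
\]
After normalizing, apply this with $\Delta'=\pm|\Delta|$ and $\Delta_i'=\pm|\E_i\Delta|$. The edge variables enter with summand zero. We get $\dK(L_n\pm|\Delta|,L_n)\lesssim n^{-1/2}$. The event in the proposition is contained in $\{L_n-|\Delta|\le x<L_n+|\Delta|\}$, and the claim follows. \qed

\subsection{Proof of Proposition \ref{p:low}}
Define
\[
X(\eta;y)=\lambda\one\{h=1\}+\sum_{2h\le k+2j<2h(J+1)}\eta^{k+2j-2h}\sum_{|I|=k}g_k^{(j)}(\omega_I)\prod_{i\in I}y_i .
\]
By Lemma \ref{l:hoeff}, $\|X_n-X(x;x\one_n)\|_2\lesssim n^{-Jh}$ for $x=n^{-1/2}$. By \eqref{e:mom}, $X$ and its partial derivatives are bounded in every $L^q$ for $|\eta|,|y|\le1$. At $y_i=0$ the variable $X$ does not involve vertex $i$, and $\E_i\partial_{y_i}X=0$.

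Hence $H=\E e^{itX}-1$ is admissible, with $\|H\|_b\lesssim|t|(1+|t|)^b$, and Lemma \ref{l:weights} gives the expansion. If $h=1$, then $X(-\eta;-y)=X(\eta;y)$, so odd powers of $n^{-1/2}$ do not occur. The coefficients are continuous, being locally uniform limits.

It remains to identify $\psi_0$. In the non-degenerate case this follows from Proposition \ref{p:BE}. In the degenerate case,
\[
X_n=\lambda+g_0^{(1)}+\frac2n\sum_{i<j}R(U_i,U_j)+\frac2n\sum_{i<j}\Xi_{ij}+o_P(1).
\]
The first sum converges in law to $\sum_l\nu_l(Z_l^2-1)$ by \cite[Section 5.5.2]{Ser}. Given the $U_i$, the second is asymptotically $\cN(0,2\bar s)$ by Lindeberg's theorem. Now use \eqref{e:g2}. \qed

\subsection{Tools for high frequencies}
For $|t|\le n^C$, Lemma \ref{l:hoeff} lets us replace $n\Psi_n$ in $\Phi_n(t)$ by
\[
S=n\sum_{|I|\le L}\Psi_I,
\]
with error $O(n^{-A})$, if the constant $L$ is large.

Given disjoint groups of the underlying variables, let $\Delta_lF$ be $F$ minus its value when the $l$-th group is replaced by an independent copy. The Cauchy--Schwarz inequality gives $|\E e^{iF}|^2\le\E e^{i\Delta_1F}$. By iteration,
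\begin{equation}\label{e:sym}
|\E e^{itS}|^{2^q}\le|\E e^{it\Delta_1\cdots\Delta_qS}| .
\end{equation}

\begin{lemma}\label{l:linear}
Let $Y_1,\dots,Y_N$, with $N\le n^2$, be independent of each other and of a $\sigma$-field $\cF$. Let $C_a$ be a function of $Y_a$, taken constant unless we say otherwise. Suppose that $\Theta=\Theta_0+\sum_a\xi_a+\rho$, where
\begin{itemize}
\item $\Theta_0$ is determined by $\cF$ and the $C_a$;
\item $\xi_a$ is determined by $\cF$ and $Y_a$, and $\E[\xi_a\mid\cF,C_a]=0$;
\item $\rho$ is a sum of at most $n^C$ terms, each bounded by $n^C$ and determined by $\cF$ and at most $C$ of the $Y_a$, and $\|\rho\|_q\lesssim n^{-\vep}$ for every $q$.
\end{itemize}
\begin{enumerate}
\item If $\max_a\|\xi_a\|_q\lesssim n^{-\vep}$ for every $q$, then $|\E e^{i\Theta}|\le\P(\sum_a\E[\xi_a^2\mid\cF]<n^\vep)+O(n^{-A})$.
\item If the $C_a$ are constant, the $\xi_a$ are i.i.d.\ and independent of $\cF$, and $N(1-|\E e^{i\xi_1}|)\ge n^\vep$, then $\E e^{i\Theta}=O(n^{-A})$.
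\end{enumerate}
\end{lemma}

\begin{proof}
Replace $e^{i\rho}$ by a Taylor polynomial of high degree, at a cost $O(n^{-A})$ in $L^1$. The polynomial is a sum of at most $n^{C'}$ terms. Each is bounded by $n^{C'}$ and involves only the $Y_a$ with $a$ in a set $J$ of size at most $C'$. Condition on $\cF$, on these $Y_a$ and on all the $C_a$, and then average over the $C_a$. For any $\mathcal G\in\cF$ this gives
\[
|\E e^{i\Theta}|\le\P(\mathcal G^c)+n^{2C'}\max_{|J|\le C'}\E\Big[\one_{\mathcal G}\prod_{a\notin J}\pi_a\Big]+O(n^{-A}),\qquad
\pi_a=\E\big[\,|\E[e^{i\xi_a}\mid\cF,C_a]|\,\big|\,\cF\big].
\]
Part (2) follows at once.

For part (1), Taylor's formula gives $|\E e^{i\xi}|\le1-\frac13\E\xi^2+\E|\xi|^q$ for centered $\xi$ and $q\ge3$. Let $\mathcal G$ be the event that $\sum_a\E[\xi_a^2\mid\cF]\ge n^\vep$ and $\sum_a\E[|\xi_a|^q\mid\cF]\le1$. For large $q$ the second condition fails with probability $O(n^{-A})$. On $\mathcal G$ the product is at most $\exp(C'+1-n^\vep/3)$.
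\end{proof}

\section{Proof of results from Section \ref{s:pf1}}\label{s:kernel}

Throughout this section $\mathsf m=\K$.

\subsection{Proof of Proposition \ref{p:finite}}\label{s:finite}
Let $F=(1,f_1,\dots,f_d)^\top$, with coordinates indexed from $0$. Put $\Lambda=\diag(\lambda,\mu_1,\dots,\mu_d)$, $D=F^\top\Lambda F$ and $Y_k=n^{-1}\sum_i(D^kFF^\top)(U_i)$. The matrix $\bm K_n+\diag(D(U_i))$ has entries $F(U_i)^\top\Lambda F(U_j)$. So, when $z=\lambda_1(\bm K_n)/n$ is close to $\lambda$, it is an eigenvalue of
\[
\Lambda\,\frac1n\sum_i\frac{z\,(FF^\top)(U_i)}{z+D(U_i)/n}=\Lambda\sum_{k<A}(-nz)^{-k}Y_k+O(n^{-A}).
\]
Let $\xi=\sqrt n\,(Y_k-\E Y_k)_{k<A}$. This is a normalized sum of bounded i.i.d.\ vectors. We regard it as an element of the linear span of its support, with the inner product that makes its covariance the identity.

By the implicit function theorem, $z=G(\xi/\sqrt n,1/n)+O(n^{-A})$ outside an event of probability $O(n^{-A})$. Here $G(y,\eta)$ is analytic near the origin, and is the eigenvalue near $\lambda$ of $\Lambda\sum_{k<A}(-\eta/G)^k(\E Y_k+y_k)$. Since $\E Y_0=I$ and $(y_0)_{00}=0$, second order perturbation theory gives
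\[
G(y,0)=\lambda+Q(y)+O(|y|^3),\qquad Q(y)=\sum_{l\le d}\nu_l(y_0)_{0l}^2 .
\]
The coordinates $(y_0)_{0l}$ are orthonormal. Thus, on $|\xi|\le\log n$ and up to an arbitrarily high power of $1/n$,
\begin{equation}\label{e:poly}
X_n=x_0+Q(\xi)+\sum_{j\ge1}n^{-j/2}P_j(\xi).
\end{equation}
The sum is finite, $x_0$ is a constant, and $P_j$ is a polynomial with the parity of $j$.

Let $u(\xi)$ be $\exp(it\,\cdot)$ of the right side of \eqref{e:poly}, multiplied by a smooth cutoff to $|\xi|\le2\log n$. Its derivatives of order $k$ are $O((|t|\log^Cn)^k)$. So the integral of its Fourier transform over $|v|>n^{(1-\vep)/2}$ is $O(n^{-A})$ in absolute value.

For $|v|\le n^{(1-\vep)/2}$, the function $\E e^{iv\cdot\xi}$ agrees with a sufficiently long Edgeworth series up to $O(n^{-A})$. This follows from Taylor's formula when $|v|\le\log n$. Otherwise both are $O(e^{-c|v|^2})$. Hence, with $Z$ standard Gaussian,
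\[
\E e^{itX_n}=\E\Big[u(Z)\Big(1+\sum_{j\ge1}n^{-j/2}q_j(Z)\Big)\Big]+O(n^{-A}),
\]
where the Edgeworth polynomial $q_j$ has the parity of $j$.

Since $|t|n^{-1/2}\le n^{-\vep}$, we may expand $\exp(it\sum_jn^{-j/2}P_j)$ and then remove the cutoff. Odd powers of $n^{-1/2}$ vanish by parity. The coefficient of $n^{-j}$, which must equal $\psi_j(t)$, is a sum of terms $(it)^l\E[P(Z)e^{it(x_0+Q(Z))}]$ with $l\le2j$ and $P$ a polynomial. For $l=2j$ we have $P=P_1^{2j}/(2j)!$.

For a standard normal $Z_1$, $\E Z_1^{2k}e^{it\nu Z_1^2}$ is a multiple of $(1-2it\nu)^{-k-1/2}$. Therefore
\begin{equation}\label{e:psi}
\psi_0(t)=e^{itx_0}\prod_{l\le d}(1-2it\nu_l)^{-1/2},\qquad
\psi_j(t)=\psi_0(t)(it)^{2j}\Big(\frac{\E P_1(Z')^{2j}}{(2j)!}+O(|t|^{-1})\Big),
\end{equation}
where $Z'$ is standard Gaussian on $\ker Q$. Both assertions follow, since $t^2\le n$. \qed

\subsection{Rich multilinear forms}
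We use the following notion of non-degeneracy. It plays the role of the rank conditions in Weyl's method for forms in many variables \cite{Bir}.

\begin{definition}
A linear form is \emph{$r$-rich} if it is nonzero. For $k\ge2$, a $k$-linear form $T$ is $r$-rich if there is an $r$-dimensional space $E$ such that the slice $T(\cdot,\dots,\cdot,v)$ is $r$-rich for every nonzero $v\in E$. A form is \emph{decomposable} if it is a product of two forms in complementary nonempty sets of arguments.
\end{definition}

A bilinear form is $r$-rich exactly when its rank is at least $r$. We view bounded kernels on $[0,1]^k$ as forms on $L^\infty[0,1]$. A \emph{restriction} of a form is its composition with linear maps in the arguments.

\begin{lemma}\label{l:rich}
\begin{enumerate}
\item Richness is an open condition. A form is $r$-rich if one of its restrictions is.
\item The sum of an $(r+c)$-rich form and $c$ decomposable forms is $r$-rich.
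\item A subspace of $\R^N$ of dimension $q\ge r$ contains an $r$-dimensional subspace whose nonzero vectors have at least $q-r+1$ nonzero coordinates.
\item A diagonal $k$-linear form with more than $(k-1)(r-1)$ nonzero coefficients is $r$-rich.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by induction on $k$, using compactness of the unit sphere of $E$.

For (2), pass to the subspace of $E$ on which all factors that involve only the last argument vanish. It has dimension at least $r$. The slices of the remaining decomposable terms are decomposable, so induction applies.

For (3), choose $q$ coordinates onto which the subspace projects bijectively. Take the vectors whose entries there are the values at $1,\dots,q$ of a polynomial of degree less than $r$. Part (4) follows from (3) by induction.
\end{proof}

For a symmetric kernel or matrix $B$, define the $k$-linear \emph{path form}
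\[
P_B(x_1,\dots,x_k)=\sum_{\sigma\in S_k}\prod_{l<k}B(x_{\sigma(l)},x_{\sigma(l+1)}).
\]
Let $\K$ be degenerate, and split each factor in Lemma \ref{l:cycle} into its polar and analytic parts. The terms with exactly one pole give $\lambda^{2-k}P_R$. Two or more poles cut the cycle into at least two pieces, and give sums of decomposable kernels. A term to which some $\E_i$ has been applied is also decomposable. Hence, for $k\ge2$,
\begin{equation}\label{e:path}
g_k=\lambda^{2-k}P_R+(\text{at most $c_k$ decomposable kernels}).
\end{equation}
We may take $c_3=3$, because for $k=3$ each additional term omits a variable.

The next lemma reduces richness of $P_R$ to a question about matrices. It is needed because $R$ has no meaningful values on the diagonal.

\begin{lemma}\label{l:pattern}
Fix $k\ge2$, and let $(B_{ij})_{i<j\le N}$ lie in the support of the law of $(R(U_i,U_j))_{i<j\le N}$. This array can be completed to a symmetric matrix $B$ such that $P_B$ is a limit of restrictions of $P_R$. In particular, $P_R$ is $r$-rich if $P_B$ is.
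\end{lemma}

\begin{proof}
Fix $\delta>0$. The set of $(x_1,\dots,x_N)$ with $|R(x_i,x_j)-B_{ij}|<\delta$ for all $i<j$ has positive measure. Take $N$ groups of $L$ independent uniform points. By Jensen's inequality, applied once for each group, there is positive probability that every transversal lies in this set.

For $L$ large, Ramsey's theorem gives points $x_i^1,\dots,x_i^k$ in the $i$-th group whose mutual $R$-values are all within $\delta$ of some number $B_{ii}^\delta$. Almost surely each $(x_{i_1}^1,\dots,x_{i_k}^k)$ is a Lebesgue point of $P_R$. Testing against normalized indicators of short intervals shows that the tensor $P_R(x_{i_1}^1,\dots,x_{i_k}^k)$ is a limit of restrictions of $P_R$. Finally let $\delta\to0$ along a sequence on which the $B_{ii}^\delta$ converge.
\end{proof}

\begin{lemma}\label{l:cubic}
If $k=3$ and $d\ge14r-13$, then $P_R$ is $r$-rich. Consequently $g_3$ is $r$-rich if $d\ge14r+29$.
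\end{lemma}

\begin{proof}
Let $N=14r-13$. Since $R$ has rank at least $N$, $\det[R(U_i,U_{N+j})]_{i,j\le N}$ is nonzero with positive probability. Lemma \ref{l:pattern} then provides a symmetric matrix of rank $D\ge N$. We pass to an invertible $D\times D$ principal submatrix $B$. Put $\Sigma=B^{-1}$ and write the arguments of $P_B$ as $\Sigma a,\Sigma b,\Sigma c$. Then $\frac12P_B$ becomes
\[
T(a,b,c)=\sum_i\big[(\Sigma a)_ib_ic_i+a_i(\Sigma b)_ic_i+a_ib_i(\Sigma c)_i\big].
\]
Let $I,J$ be disjoint index sets of the largest size $q$ for which $\Sigma_{IJ}$ is invertible. For $a,b$ supported on $I$ and $c$ supported on $J$, we have $T=\sum_{i\in I}a_ib_i(\Sigma_{IJ}c)_i$. If $q\ge2r-1$, this is $r$-rich by Lemma \ref{l:rich}(4).

Suppose that $q\le2r-2$, and let $L$ be the complement of $I\cup J$. By maximality of $q$, the Schur complement $\Lambda=\Sigma_{LL}-\Sigma_{LJ}\Sigma_{IJ}^{-1}\Sigma_{IL}$ is diagonal. Its rank is $\operatorname{rank}\Sigma_{I\cup L,J\cup L}-q\ge D-3q$. The space $V=\{a\in\R^L:\Sigma_{IL}a=0\}$ has codimension at most $q$ in $\R^L$. On it, $T=3\sum_i\Lambda_{ii}a_ib_ic_i$.

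Since $\dim\Lambda V\ge D-4q$, Lemma \ref{l:rich}(3) gives an $r$-dimensional space of $c\in V$ for which $\Lambda c$ has at least $D-4q-r+1$ nonzero entries whenever $c\ne0$. The corresponding slices have rank at least $D-6q-r+1\ge r$ on $V\times V$. This proves the first claim. The second follows from \eqref{e:path} and Lemma \ref{l:rich}(2).
\end{proof}

\subsection{From richness to decay}
Let $B_1,\dots,B_{k-1}\subset[n]$ be disjoint blocks of size $m$, and let $\Delta_l$ resample the labels in $B_l$. For a bounded canonical kernel $g$ on $[0,1]^k$, put
\[
\ell_g(u)=m^{-(k-1)/2}\,\Delta_1\cdots\Delta_{k-1}\sum_{i_1\in B_1,\dots,i_{k-1}\in B_{k-1}}g(U_{i_1},\dots,U_{i_{k-1}},u).
\]
By \eqref{e:mom}, all moments of $\ell_g(U)$ are bounded. We write $\|\ell_g\|$ for the norm in $L^2[0,1]$.

\begin{lemma}\label{l:ball}
If $g$ is $r$-rich, then $\P(\|\ell_g\|\le\delta)\lesssim n^{C\vep}\delta^r$ for $\delta\ge m^{-1/2}$. This holds uniformly over canonical kernels in a neighborhood of $g$ in the supremum norm. For $k=2$, the bound depends on $g$ only through $\|g\|_\infty$ and a lower bound on its $r$-th singular value.
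\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=1$ is trivial, since then $\ell_g=g\ne0$.

Let $v_1,\dots,v_r$ be a basis of the space $E$ in the definition of richness. Put $Y=(\langle\ell_g,v_a\rangle)_{a\le r}$, so that $|Y|\lesssim\|\ell_g\|$. For $\tau\in\R^r\setminus\{0\}$, let $g_\tau$ be the slice of $g$ along $\sum_a\tau_av_a/|\tau|$. These slices form a compact family of $r$-rich kernels. So the induction hypothesis holds uniformly for them, and for the slices of kernels near $g$. We have
\[
\tau\cdot Y=|\tau|m^{-1/2}\sum_{j\in B_{k-1}}\big(\ell_{g_\tau}(U_j)-\ell_{g_\tau}(U_j')\big).
\]
For $|\tau|\le n^{-\vep}\sqrt m$, Lemma \ref{l:linear}(1) with $\rho=0$ gives
\[
|\E e^{i\tau\cdot Y}|\le\P\big(\|\ell_{g_\tau}\|\le n^\vep/|\tau|\big)+O(n^{-A})\lesssim n^{C\vep}|\tau|^{-r}.
\]
Esseen's concentration inequality \cite{Ess} states that $\P(|Y|\le\delta')\le C_r\delta'^r\int_{|\tau|\le1/\delta'}|\E e^{i\tau\cdot Y}|\rd\tau$. Taking $\delta'=Cn^\vep\delta$ completes the induction. For $k=2$, choose the $v_a$ to be the leading singular functions.
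\end{proof}

\begin{lemma}\label{l:weyl}
If $g_k$ is $r$-rich, then \eqref{e:weyl} holds.
\end{lemma}

\begin{proof}
It suffices to prove the bound with $n^{C\vep}$ in place of $n^\vep$, so we may assume $|t|\le n^{k-1-\vep}$. Take
\[
m=\Big\lfloor\min\Big\{\frac n{2k},\Big(\frac{n^{k-1-\vep}}{|t|}\Big)^{2/(k-1)}\Big\}\Big\rfloor,\qquad
\theta=tn^{1-k}m^{(k-1)/2},
\]
so that $|\theta|\le n^{-\vep}$. Let $B_k$ be a further block of size $\lfloor n/2\rfloor$, and let $\cF$ be generated by all variables outside it.

In $\Theta=t\Delta_1\cdots\Delta_{k-1}S$, only sets $I$ that meet each of $B_1,\dots,B_{k-1}$ contribute. Those that miss $B_k$ give $\cF$-measurable terms. Therefore
\[
\Theta=\Theta_0+\theta\sum_{i\in B_k}\ell_{g_k}(U_i)+\rho .
\]
Here $\rho$ contains the contribution of $g_{k,n}-g_k$, and that of the sets of size $k+j$, $j\ge1$, which meet all $k$ blocks. There are $O(m^{k-1}n^{j+1})$ such sets, and each contributes $O(|t|n^{1-k-j})$. So \eqref{e:mom} gives $\|\rho\|_q\lesssim|\theta|$.

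By \eqref{e:sym} and Lemmas \ref{l:linear}(1) and \ref{l:ball},
\begin{equation}\label{e:theta}
|\Phi_n(t)|^{2^{k-1}}\le\P\big(\theta^2\lfloor n/2\rfloor\|\ell_{g_k}\|^2<n^\vep\big)+O(n^{-A})
\lesssim n^{C\vep}\Big(\frac1{|\theta|\sqrt n}+\frac1{\sqrt m}\Big)^r .
\end{equation}
Substituting the two possible values of $m$ gives \eqref{e:weyl}. Here we use that the sum in parentheses in \eqref{e:weyl} is always at least $n^{-1/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{p:high}}
Part (1) follows from Lemmas \ref{l:cubic} and \ref{l:weyl}, since $g_2=2R$ has rank $d$.

Now let $\K$ be Lipschitz. Divide $[0,1]$ into $N$ equal cells, and let $\Pi_N$ average over cells. Every Lipschitz function $f$ is a.e.\ differentiable, so $N^2\|(1-\Pi_N)f\|^2\to\|f'\|^2/12$ by dominated convergence. For each fixed $N$, the left side vanishes only if $f$ is constant. Hence, on any finite-dimensional space of Lipschitz functions with mean zero,
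\begin{equation}\label{e:cell}
N\|(1-\Pi_N)f\|\ge c\|f\|\qquad\text{for all }N\ge1 .
\end{equation}

For part (2), take $N=\lceil|t|n^{\vep-1/2}\rceil$. Repeat the proof of Lemma \ref{l:weyl} with $k=2$ and $m=\lfloor n/4\rfloor$. This time, let $C_i$ be the cell of $U_i$ for $i\in B_2$, and let $\Theta_0$ be the conditional mean of $\Theta$ given $\cF$ and the cells.

Subtracting this conditional mean keeps each term canonical. By the Lipschitz bounds of Lemma \ref{l:hoeff}, it improves each supremum bound by a factor $O(1/N)$. So the same computation applies, with $t/N$ in place of $t$ and with the kernel $N(1-\Pi_N)g_2$, where $\Pi_N$ acts on the last variable. This kernel is bounded uniformly in $N$. Its $r$-th singular value is bounded below, by \eqref{e:cell} on the span of $f_1,\dots,f_r$. Now $|\theta|\asymp n^{-\vep}$, and \eqref{e:theta} gives $|\Phi_n(t)|^2\lesssim n^{C\vep-r/2}$.

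For part (3), let $n^{\vep-1/2}\le|t|\le n^A$ and $N=\lceil|t|n^\vep\rceil$. Apply Lemma \ref{l:linear}(1) to $\Theta=tS$, with $Y_i=U_i$ and $C_i$ its cell for all $i\le n$. Let $\Theta_0$ be the conditional mean of $\Theta$ given the cells, and let $\xi_i=t(1-\Pi_N)g_1(U_i)$. As above, $\|\rho\|_q+\|\xi_i\|_q\lesssim|t|/N\le n^{-\vep}$. By \eqref{e:cell}, $\sum_i\E\xi_i^2\gtrsim nt^2/N^2\gtrsim n^{2\vep}$ for $\vep<\frac14$. Hence $\Phi_n(t)=O(n^{-A})$. \qed

\section{Proof of results from Section \ref{s:pf2}}\label{s:graph}

\subsection{Proof of Proposition \ref{p:noise}}
For the first assertion, it suffices to show that $\Phi_n$ is negligible on $(\frac{k-1}2,k)$ for each $k\ge1$. Let
\[
n^{(k-1)/2+2\vep}\le|t|\le n^{k(1-\vep)},\qquad m=\big\lfloor(n^{k+\vep}/|t|)^{2/(k+1)}\big\rfloor .
\]
Then $n^{2\vep}\lesssim m=o(n)$. Choose disjoint blocks $B_0,\dots,B_k$ of size $m$. Call the variables $V_{ij}$ with $i\in B_{l-1}$ and $j\in B_l$ the $l$-th layer, and let $\Delta_l$ resample this layer. Let $\cF$ be generated by all variables, including the copies, except the $k$-th layer. By \eqref{e:sym}, it suffices to bound $\E e^{i\Theta}$ for $\Theta=t\Delta_1\cdots\Delta_{k-1}S$.

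A term of $\Theta$ that is not $\cF$-measurable comes from a set $I$ that meets every block. The sets with $|I|>k+1$, together with the contribution of $g_{k+1,n}-g_{k+1}$, form a remainder $\rho$. By \eqref{e:mom},
\[
\|\rho\|_q\lesssim|t|n^{-k}m^{(k+1)/2}n^{-1/2}\le n^{\vep-1/2}.
\]
Now let $I=\{i_0,\dots,i_k\}$ with $i_l\in B_l$. In Lemma \ref{l:cycle}, the variable $V_{ij}$ enters only through the term $\Xi_{ij}/z$ of $\Gamma_{ij}$. Only cycles that contain the whole path $i_0i_1\cdots i_k$ depend on all $k$ layers. So, up to terms that omit a layer,
\[
g_{k+1}(\omega_I)=2\lambda^{1-k}\phi(U_{i_0})\,\Xi_{i_0i_1}\cdots\Xi_{i_{k-1}i_k}\,\phi(U_{i_k}).
\]
Define $w_i=\phi(U_i)$ for $i\in B_0$, and
\[
w_j=m^{-1/2}\sum_{i\in B_{l-1}}w_i(\Xi_{ij}-\Xi_{ij}')\qquad(j\in B_l,\ 1\le l<k),
\]
where $\Xi'$ uses the resampled edge variables. All moments of the $w_j$ are bounded. We obtain $\Theta=\Theta_0+\sum\xi_{ij}+\rho$, with the sum over $B_{k-1}\times B_k$, where
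\[
\xi_{ij}=2\lambda^{1-k}\theta\,w_i\phi(U_j)\Xi_{ij},\qquad
|\theta|=|t|n^{-k}m^{(k-1)/2}\asymp n^\vep/m\lesssim n^{-\vep}.
\]
Thus $\sum\E[\xi_{ij}^2\mid\cF]\asymp n^{2\vep}Z$, where $Z=m^{-2}\sum_{i,j}w_i^2\phi^2(U_j)s(U_i,U_j)$.

Given the blocks $B_0,\dots,B_{l-1}$ and the layers between them, the pairs $(w_j,U_j)$ with $j\in B_l$ are i.i.d. So, for bounded $f$ and in every $L^q$,
\[
\frac1m\sum_{j\in B_l}w_j^2f(U_j)=\frac2m\sum_{i\in B_{l-1}}w_i^2\,T_sf(U_i)+O(m^{-1/2}).
\]
Averaging first over $B_k$ and then iterating gives $Z=2^{k-1}\langle\phi^2,T_s^k\phi^2\rangle+O(m^{-1/2})$ in every $L^q$.

The constant is positive. Indeed, for small $c$ the restriction $s'$ of $s$ to $\{\phi^2\ge c\}^2$ is a nonzero symmetric kernel. Then $T_{s'}^k\ne0$, and its kernel is nonnegative, so $\langle1,T_{s'}^k1\rangle>0$. By Markov's inequality, $Z$ is bounded below outside an event of probability $O(n^{-A})$. Lemma \ref{l:linear}(1) proves the first assertion.

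For the second, the hypothesis gives $1-|\E e^{itg_1(U)}|\gtrsim\min\{1,t^2\}$. For $n^{\vep-1/2}\le|t|\le n^{1/8}$, choose a block $B$ of size $\lceil n^{3\vep/2}\max\{1,t^{-2}\}\rceil$. Condition on everything except $(U_i)_{i\in B}$. Then
\[
tS=\Theta_0+t\sum_{i\in B}g_1(U_i)+\rho,\qquad\|\rho\|_q\lesssim|t|\sqrt{|B|/n}\lesssim n^{-\vep},
\]
and Lemma \ref{l:linear}(2) applies. \qed

\subsection{Proof of Proposition \ref{p:01}}
By \eqref{e:path} and Lemmas \ref{l:rich}(2) and \ref{l:weyl}, it suffices to show that $P_R$ is $r$-rich for all $k\ge2$ and $r$. We first find a homogeneous pattern in $R$. This step follows the known fact that large $\{0,1\}$-matrices with distinct rows contain a large identity, co-identity or triangular submatrix \cite{DOOV}.

\emph{Step 1: a homogeneous pattern.}
Take two independent infinite samples of uniform points, indexing the rows and the columns of a matrix of values of $W$. Almost surely, the $R$-values of every finite set of sample points lie in the support of their law. Since $W$ is not a step function, the matrix almost surely has infinitely many distinct rows.

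By compactness, there are rows $x_1,x_2,\dots$ that converge pointwise and all differ from their limit. Choose a column $y_i$ at which row $x_i$ differs from the limit. After passing to a subsequence,
\[
|W(x_i,y_i)-W(x_j,y_i)|=1\qquad(j>i),
\]
and $\mathsf H_{x_i}$ converges weakly in $L^2$ to some $f$. By \eqref{e:R},
\[
\lim_{j\to\infty}\big(R(x_i,y_i)-R(x_j,y_i)\big)=\pm1+\big\langle(\lambda-T_{\mathsf H})^{-1}(\mathsf H_{x_i}-f),\mathsf H_{y_i}\big\rangle .
\]
Since $W$ is regular and $\{0,1\}$-valued, $\|\mathsf H_x\|^2=\lambda(1-\lambda)$ for a.e.\ $x$. Weak convergence then gives $\limsup_i\|\mathsf H_{x_i}-f\|^2\le\lambda(1-\lambda)$. The operator $(\lambda-T_{\mathsf H})^{-1}-\lambda^{-1}$ is compact. So the inner product is at most $1-\lambda+o(1)$ in absolute value as $i\to\infty$. Along a further subsequence,
\[
|R(x_i,y_i)-R(x_j,y_i)|\ge\lambda/2\qquad(j>i).
\]
Apply Ramsey's theorem to finer and finer partitions of the range of $R$. We obtain constants $a,b,\alpha_-,\alpha_0,\alpha_+$ with $\alpha_0\ne\alpha_+$ such that, for every $N$, the array
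\[
B(x_i,x_j)=a,\quad B(y_i,y_j)=b\quad(i\ne j),\qquad B(x_i,y_j)=\alpha_{\operatorname{sign}(i-j)}\qquad(i,j\le N)
\]
satisfies the hypothesis of Lemma \ref{l:pattern}. Complete it to a matrix $B$ as in that lemma.

Subtract from $B$ the matrix that equals $a$, $b$ and $\alpha_+$ on the respective blocks, and call the result $B'$. The subtracted matrix has rank at most two. So $P_B-P_{B'}$ is a sum of decomposable forms whose number depends only on $k$. It suffices to show that, for every $r$, $P_{B'}$ is $r$-rich when $N$ is large.

\emph{Step 2: the case $\alpha_-=\alpha_+$.}
Now $B'$ is a direct sum of $N$ nonzero symmetric $2\times2$ matrices. The path form of each is nonzero. If the matrix has a nonzero diagonal entry, take all $k$ arguments at that index. Otherwise alternate between the two indices. Hence $P_{B'}$ restricts to a diagonal form with $N$ nonzero coefficients, and Lemma \ref{l:rich}(4) applies.

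\emph{Step 3: the case $\alpha_-\ne\alpha_+$.}
Restrict the $l$-th argument to indices $i_l\equiv l\pmod k$. Use the points $x_{i_l}$ for odd $l$ and the points $y_{i_l}$ for even $l$. Join an odd $l$ to an even $l'$ when $i_l<i_{l'}$. For $j\le k$, let $T_j(i_1,\dots,i_j)$ be the number of directed Hamiltonian paths in the resulting bipartite graph on $[j]$. The restriction of $P_{B'}$ is $(\alpha_--\alpha_+)^{k-1}T_k$.

We show by induction on $j$ that, for every $r$, $T_j$ is $r$-rich on every sufficiently long interval of indices. The case $T_1\equiv1$ is clear.

For $j\ge2$, choose $r$ values of $i_j$ that cut the interval into $r+1$ long pieces. Let $v\ne0$ be supported on these values, and consider the slice of $T_j$ along $v$. Paths in which $j$ is an interior vertex contribute at most $r\,j!$ decomposable forms.

In a path that ends at $j$, summing over $i_j$ gives the neighbor of $j$ a weight equal to a partial sum of $v$. This partial sum is constant on each piece, and is a nonzero number $u$ on at least one of them. Restrict the other arguments to that piece.

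If $j$ is even, every Hamiltonian path on $[j-1]$ has two odd ends. If $j$ is odd, every such path has exactly one even end. So the paths with $j$ at an end contribute $2uT_{j-1}$ in the first case and $uT_{j-1}$ in the second. By induction, $T_{j-1}$ is $(r+r\,j!)$-rich if the pieces are long enough. By Lemma \ref{l:rich}, the slice is $r$-rich. This completes the induction and the proof. \qed

\appendix

\section{Proof of Lemma \ref{l:weights}}\label{a:weights}

Taylor's formula in $\eta$ reduces the lemma to the case where $H$ does not depend on $\eta$. Let $A_xH(y)=H(y,x)$. The operators $A_x$ and $D_k$ commute, $D_1=0$, and each $D_k$ preserves admissibility. We must expand $A_x^nH$ at the empty sequence. In what follows, $H$ and its derivatives are only evaluated in the unit ball.

By Taylor's formula, $A_x$ has the asymptotic series $\sum_kx^kD_k/k!$. Write its formal logarithm as
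\[
\tfrac12x^2D_2+x^2\Omega,\qquad\Omega=\tfrac16xD_3+\tfrac1{24}x^2(D_4-3D_2^2)+\cdots .
\]
Put $\delta=(nN)^{-1/2}$ and $B=A_\delta^N$. By Newton's formula, $B-\sum_{l<L}\binom Nl(A_\delta-1)^l$ is a sum of $\binom NL$ operators of the form $A_\delta^j(A_\delta-1)^L$ with $j\le N-L$. Since $D_1=0$,
\[
(A_\delta-1)^lH=(\delta^2D_2/2)^lH+O(\delta^{2l+1}),\qquad|(A_\delta-1)^LH|\le\delta^{2L}\|H\|_{2L}.
\]
So $B$ has the asymptotic series $\exp(x^2D_2/2)$, up to an error $o(1)$ as $N\to\infty$. As formal series, therefore, $A_xe^{u\Omega}=Be^{(u+x^2)\Omega}$.

Write $e^{u\Omega}=E(u)+x^JE'(u)$, where $E(u)$ has degree less than $J$ in $x$. Both $A_x$ and $B$ equal $1+O(x^2)$, so $A_xE'(u)-BE'(u+x^2)=O(x^2)$. It follows that, for some $b=b(J)$ and uniformly in $u\in[0,1]$,
\[
\big(A_xE(u)-BE(u+x^2)\big)H=O(|x|^{J+2}\|H\|_b)+o(1).
\]
Telescoping $A_x^{n-j}B^jE(jx^2)H$ over $0\le j\le n$ gives
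\begin{equation}\label{e:tele}
A_x^nH=A_\delta^{nN}E(1)H+O(|x|^J\|H\|_b)+o(1).
\end{equation}
For $J=1$ we have $E=1$. Comparing two values of $n$ through large common multiples then shows that $H(n^{-1/2}\one_n)$ has a limit $\mathcal P(H)$ for every admissible $H$.

Letting $N\to\infty$ in \eqref{e:tele} gives $A_x^nH=\mathcal P(E(1)H)+O(|x|^J\|H\|_b)$, which is the required expansion. If $H$ is even, then $D_3H=0$, and the formula for $c_2$ follows. \qed

\section{Proof of Proposition \ref{p:sharp}}\label{a:sharp}

(1) In both examples $\lambda_1(\bm A_n)$ is a function of one $\mathrm{Bin}(n,\frac12)$ variable. It therefore has an atom of mass at least $cn^{-1/2}$, while $X$ has no atoms.

(2) We use the notation of Section \ref{s:finite}. For $y\in\ker Q$, the matrix $\Lambda(I+y_0)$ is block diagonal with first block $\lambda$. So $G(y,0)=\lambda$ and $\partial_\eta G(y,0)=-\E D(U)-(y_1)_{00}$. Hence $P_1(y)=-(y_1)_{00}$ on $\ker Q$. This is not identically zero there, because $D\notin\mathrm{span}\{1,f_1,\dots,f_d\}$. Thus the leading constants in \eqref{e:psi} are positive.

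Let $\beta\ge0$ be a nonzero smooth function supported in $[\frac12,1]$, and put $F_T(x)=\int\beta(u)e^{iuT(x-x_0)}\rd u$. The total variation of $F_T$ does not depend on $T$. Define
\[
\mathcal E_J(T)=\E F_T(X_n)-\sum_{j<J}n^{-j}\int\beta(u)e^{-iuTx_0}\psi_j(uT)\rd u .
\]
Apply \eqref{e:psi} and Proposition \ref{p:finite}, with $J+1$ in place of $J$. For a large constant $T_0$ and large $n$,
\[
|\mathcal E_J(T)|\asymp n^{-J}T^{2J-d/2}\qquad(T_0\le T\le n^{1/2-\vep}).
\]
With $J=1$ and $T=T_0$, this gives $\dK(X_n,X)\gtrsim1/n$.

Suppose that there is an expansion of order $a>d/4$. Take $J=\lfloor d/4\rfloor+1$ and $d/4<b<\min\{a,J\}$. Integration by parts gives, uniformly in $T$,
\[
\E F_T(X_n)=-\sum_{j<J}n^{-j}\int F_T'G_j+O(n^{-b}).
\]
Letting $n\to\infty$ with $T$ fixed shows that these coefficients are the ones in $\mathcal E_J(T)$. So $\mathcal E_J(T)=O(n^{-b})$ uniformly in $T$. This is false at $T=n^{1/2-\vep}$ when $\vep$ is small.

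(3) By Theorem \ref{t:2}, $n\,\dK(X_n,X)\to\sup|G_1|$. Suppose that $G_1\equiv0$. Then $\psi_1\equiv0$. Letting $t\to0$ in Proposition \ref{p:low} with $J=2$ gives $\E X_n=\frac12+O(n^{-2})$.

We compute the mean directly. Let $u=n^{-1/2}\one$, $\bm\Xi=\bm A_n-\E\bm A_n$, $m_k=u^\top\bm\Xi^ku$ and $\theta=n/2$. Then $\theta+X_n$ is the top eigenvalue of $\theta uu^\top+\bm\Xi$. The perturbation series gives
\[
X_n=m_1+\frac{m_2-m_1^2}\theta+\frac{m_3-3m_1m_2+2m_1^3}{\theta^2}+\frac{m_4-2m_2^2}{\theta^3}
+O\Big(\frac{|m_1|\,\|\bm\Xi\|^3}{n^3}+\frac{\|\bm\Xi\|^5}{n^4}\Big).
\]
All moments of $m_1$ and of $\|\bm\Xi\|/\sqrt n$ are bounded \cite[Corollary 4.4.8]{Ver}. So the remainder has mean $O(n^{-3/2})$. The terms of odd degree have mean zero, since $\bm\Xi$ is symmetric in law. Counting walks gives
\[
\E m_2=\frac{n-1}4,\qquad\E m_1^2=\frac{n-1}{2n},\qquad\E m_4=\frac{n^2}8+O(n),\qquad\E m_2^2=\frac{n^2}{16}+O(n).
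\]
Hence $\E X_n=\frac12-\frac3{2n}+O(n^{-3/2})$, a contradiction. \qed

\end{document}
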